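\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jac}[1]{\operatorname{Jac}{(#1)}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Closure of smooth maps by an extremal covering]
{Closure of smooth maps in $W^{1,p}(\Omega;S^{N-1})$\\ by an extremal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega \subset \RR^N$ be a smooth bounded domain and let $N-1 \le p < N$. We give a short proof of the theorem of Bethuel and Bethuel-Coron-Demengel-H\'elein that the strong limits of smooth maps in $W^{1,p}(\Omega;S^{N-1})$ are exactly the maps with zero distributional Jacobian. After a convolution, the map is modified once, on finitely many disjoint balls which solve a maximization problem. The same argument gives a sharper form of the estimate of Ponce-Van Schaftingen for the distance to smooth maps.
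\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $N \ge 2$ and let $\Omega \subset \RR^N$ be a smooth bounded domain. For $1 \le p < \infty$, we write $W^{1,p}(\Omega;S^{N-1})$ for the set of maps $u \in W^{1,p}(\Omega;\RR^N)$ with $|u| = 1$ a.e. We are interested in the distance from such a map to the smooth ones,
\[
d_p(u) = \inf{\Big\{ \|u - \varphi\|_{W^{1,p}(\Omega)}\ ;\ \varphi \in C^\infty(\overline\Omega;S^{N-1}) \Big\}}.
\]
In the model case $W^{1,p}(B^3;S^2)$, this distance is always zero when $p \ge 3$ (Schoen-Uhlenbeck~\cite{SU}) or $p < 2$ (Bethuel-Zheng~\cite{BZ}). For the remaining exponents it is positive at $u(x) = x/|x|$.

Singularities like that of $x/|x|$ are recorded by the distributional Jacobian $\Jac{u}$, whose size is measured by the length $L(u)$ of the minimal connection of Brezis-Coron-Lieb~\cite{BCL}. Both definitions are recalled in Section~\ref{sec2}. The Jacobian determines the closure of smooth maps:

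\begin{thm}[Bethuel~\cite{B90}, Bethuel-Coron-Demengel-H\'elein~\cite{BCDH}]\label{thmA}
Let $N-1 \le p < N$ and $u \in W^{1,p}(\Omega;S^{N-1})$. Then $d_p(u) = 0$ if and only if $\Jac{u} = 0$ in $\cD'(\Omega)$.
\end{thm}

The case $p = N-1$ was obtained by removing dipoles, and the case $p > N-1$ by the methods of \cite{B91}. Ponce and Van Schaftingen found another proof for $p > N-1$, which comes with an estimate:

\begin{thm}[Ponce-Van Schaftingen~\cite{PVS}]\label{thmB}
Let $N-1 < p < N$. To each $u \in W^{1,p}(\Omega;S^{N-1})$ there corresponds an open set $A \subset \Omega$ with
\begin{equation}\label{1.1}
d_p(u) \le C \|\nabla u\|_{L^p(A)} \quad \text{and} \quad |A|^{1/p} \le C L(u) \|\nabla u\|_{L^p(\Omega)}.
\end{equation}
\end{thm}

Their proof starts from the density of maps with finitely many singularities~\cite{BZ} and from the realization of $L(u)$ by segments~\cite{BCL}. It covers $\Omega$ by overlapping balls, uses different constructions on balls of small and of large energy, adapts both to the boundary, and applies them in several successive rounds.

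Theorem~\ref{thmA} is also part of much more general theories. Other targets are treated by means of chains with coefficients in a homotopy group by Pakzad-Rivi\`ere~\cite{PR} and Canevari-Orlandi~\cite{CO19,CO26}. Higher order Sobolev spaces are treated by Bousquet-Ponce-Van Schaftingen~\cite{BPVS}, who combine opening, adaptive smoothing, thickening and shrinking.

\medskip
The purpose of this note is to obtain Theorems~\ref{thmA} and~\ref{thmB} from a single elementary construction. It includes the endpoint $p = N-1$ and gives a better bound for $|A|$:

\begin{thm}\label{thmC}
Let $N-1 \le p < N$. To each $u \in W^{1,p}(\Omega;S^{N-1})$ there corresponds an open set $A \subset \Omega$ with
\begin{equation}\label{1.2}
d_p(u) \le C \|\nabla u\|_{L^p(A)} \quad \text{and} \quad |A| \le C L(u)^N.
\end{equation}
In addition,
\begin{equation}\label{1.3}
L(u)^{N/p} \le C L(u) \|\nabla u\|_{L^p(\Omega)},
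\end{equation}
so that $A$ satisfies \eqref{1.1}. The constants depend only on $p$ and $\Omega$.
\end{thm}

\medskip
Here is the idea. A convolution turns $u$ into a smooth map $v$ which is sphere-valued outside a union of balls of small total radius. There is a measure $\mu$ which controls both the energy and the degree of $v$ on spheres. Among coverings of the set $\{|v| \neq 1\}$ by balls, we maximize
\[
\mu(\text{union of the balls}) - (\text{sum of the radii}).
\]
The balls of a maximizer can be taken disjoint, since merging two balls that meet costs nothing. Since enlarging a ball brings no gain, $\mu$ has radial density at most $1$ just outside each of them. Hence $v$ has controlled energy and degree zero on \emph{all} the boundary spheres, and we can fill in the balls independently of each other. The boundary of $\Omega$ is dealt with beforehand by a reflection.

Thus there are no good and bad balls, no iteration, no dipoles, and no appeal to a density theorem for sphere-valued maps. Besides basic facts on Sobolev functions, we use only the Hahn-Banach and Riesz theorems, the integral formula for the degree, and Hopf's theorem.

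Several ingredients are borrowed. The merging of balls comes from the ball construction of Jerrard~\cite{J} and Sandier~\cite{S} in Ginzburg-Landau theory; see \cite{DVS} for a use of that construction in the weak approximation problem. Our maximization takes the place of their growth process. Looking for spheres which have controlled energy and are not crossed by the minimal connection is the idea of \cite[Lemma~3.1]{PVS}. The filling of a ball is that of \cite{BZ}, as in \cite[Proposition~4.1]{PVS}, and the use of Poincar\'e's inequality to keep a convolution close to the target goes back to \cite{SU}.

Section~\ref{sec2} collects what we need about the Jacobian. The balls are selected in Section~\ref{sec3} and filled in Section~\ref{sec4}. Section~\ref{sec5} contains the reflection and the convolution. Theorems~\ref{thmC} and~\ref{thmA} are deduced in Sections~\ref{sec6} and~\ref{sec7}. From now on, $N-1 \le p < N$.

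\section{The Jacobian and the degree}\label{sec2}

Let $G \subset \RR^N$ be open and bounded, and let $\omega_N = |B_1|$. For $v \in W^{1,N-1}(G;\RR^N)$ with $|v| \le 1$, let $D(v)$ be the vector field whose $j$th component is the determinant of the matrix $[v_{x_1}, \dots, v_{x_N}]$ with its $j$th column replaced by $v$. Note that $|D(v)| \le C|\nabla v|^{N-1}$. One sets
\begin{gather*}
\langle \Jac{v}, \zeta \rangle = -\frac1N \int_G D(v) \cdot \nabla\zeta \qquad \text{for } \zeta \in C_0^\infty(G),\\
L(v;G) = \frac{1}{\omega_N} \sup{\Big\{ \langle \Jac{v}, \zeta \rangle\ ;\ \zeta \in C_0^\infty(G),\ \|\nabla\zeta\|_{L^\infty} \le 1 \Big\}},
\end{gather*}
and $L(v) = L(v;\Omega)$. For two such maps,
\begin{equation}\label{2.1}
|L(v;G) - L(w;G)| \le C \|D(v) - D(w)\|_{L^1(G)}.
\end{equation}
By dominated convergence, $L(\,\cdot\,;G)$ is therefore continuous for the $W^{1,N-1}$-norm on the set of maps bounded by $1$.

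In terms of the form $\alpha = \sum_j (-1)^{j-1} y_j \, dy_1 \wedge \dots \wedge \widehat{dy_j} \wedge \dots \wedge dy_N$, which restricts to the volume form of $S^{N-1}$, we have
\begin{equation}\label{2.2}
D(v) \cdot \nabla\zeta \, dx = d\zeta \wedge v^*\alpha.
\end{equation}
Suppose that $v$ is smooth. Since $d\alpha = N \, dy$, Stokes' theorem gives $\Jac{v} = \det\nabla v$, and this function vanishes on every open set where $|v| = 1$. If $B$ is a closed ball in $G$ and $|v| = 1$ on $\partial B$, it also gives
\begin{equation}\label{2.3}
\deg{(v|_{\partial B})} = \frac{1}{N\omega_N} \int_{\partial B} v^*\alpha = \frac{1}{\omega_N} \int_B \det\nabla v.
\end{equation}
The degree is an integer, and Hopf's theorem states that a smooth map $\partial B \to S^{N-1}$ of degree zero is smoothly homotopic to a constant; see \cite[\S 7]{M}.

The following standard duality provides a measure which plays the role of the segments of a minimal connection.

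\begin{lemma}\label{lemma2.1}
There is a nonnegative Borel measure $\nu$ on $G$ with $\nu(G) = L(v;G)$ and
\[
|\langle \Jac{v}, \zeta \rangle| \le \omega_N \int_G |\nabla\zeta| \, d\nu \qquad \text{for all } \zeta \in C_0^\infty(G).
\]
\end{lemma}

\begin{proof}
The linear functional $\nabla\zeta \mapsto \omega_N^{-1} \langle \Jac{v}, \zeta \rangle$ has norm $L(v;G)$ with respect to the uniform norm. By the Hahn-Banach and Riesz theorems, it is represented by an $\RR^N$-valued measure on $G$ of mass $L(v;G)$. Let $\nu$ be the total variation of this measure.
\end{proof}

\section{An extremal covering argument}\label{sec3}

By the \emph{total radius} of a finite family of balls we mean the sum of their radii. The union of a family of total radius $R$ has Lebesgue measure at most $|B_R|$.

\begin{lemma}\label{lemma3.1}
Let $\ell > 0$ and let $\mu$ be a finite nonnegative Borel measure on $\RR^N$ such that
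\begin{equation}\label{3.1}
\mu(E) \le \ell \quad \text{for every Borel set $E$ with } |E| \le |B_{3\ell}|.
\end{equation}
Let $Z$ be an open set covered by finitely many closed balls of total radius at most $\ell$. Then $Z$ is covered by finitely many disjoint closed balls $\overline B_{r_i}(x_i)$, $r_i > 0$, of total radius at most $2\ell$, such that
\begin{equation}\label{3.2}
\mu\big( B_{r_i+h}(x_i) \setminus \overline B_{r_i}(x_i) \big) \le h \quad \text{for all $i$ and all small $h > 0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the number of the given balls and let $K$ be the convex hull of their centers. Call a family \emph{admissible} if it consists of at most $k$ closed balls centered in $K$, covers $Z$, and has total radius at most $3\ell$. Zero radii are allowed. For each number of balls, the centers and radii of admissible families form a compact set. On this set the function
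\[
F = \mu\Big( \bigcup_i \overline B_{r_i}(x_i) \Big) - \sum_i r_i
\]
is upper semicontinuous by Fatou's lemma, because the balls are closed and $\mu$ is finite. Thus $F$ has a maximum over all admissible families. We pick a maximizer with as few balls as possible.

Its balls are disjoint. Indeed, if $\overline B_r(x)$ meets $\overline B_s(y)$, some point $z$ of the segment $[x,y]$ satisfies $|z - x| \le s$ and $|z - y| \le r$, so that $\overline B_{r+s}(z)$ contains both balls. Using this ball instead of the two would give a maximizer with fewer balls.

The given covering has $F \ge -\ell$. By \eqref{3.1}, the maximizer therefore satisfies
\[
\sum_i r_i \le \ell + \mu\Big( \bigcup_i \overline B_{r_i}(x_i) \Big) \le 2\ell.
\]
Consequently, the family stays admissible and disjoint when one radius $r_i$ is increased by a small $h > 0$. As $F$ cannot increase, we get \eqref{3.2}. Finally we discard the balls of radius zero. The others still cover $Z$, since the part of $Z$ which they miss is open and finite.
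\end{proof}

\section{Replacing a map on the extremal balls}\label{sec4}

In this section $G$ is a bounded open set containing $\overline\Omega$, and $C$ depends only on $p$ and $G$.

\begin{prop}\label{prop4.1}
Let $v \in C^\infty(\overline G;\RR^N)$ with $|v| \le 1$, and let $\ell, M > 0$. Assume that
\begin{itemize}
\item[$(H_1)$] the set $Z = \{x \in G\ ;\ |v(x)| < 1\}$ is covered by finitely many closed balls of total radius at most $\ell$;
\item[$(H_2)$] $6L(v;G) \le \ell < \frac14 \dist(\Omega, \partial G)$;
\item[$(H_3)$] $\int_E |\nabla v|^p \le M$ for every Borel set $E \subset G$ with $|E| \le |B_{3\ell}|$.
\end{itemize}
Then there are a Lipschitz map $w : \overline\Omega \to S^{N-1}$ and a compact set $U \subset G$ with
\begin{itemize}
\item[$(R_1)$] $w = v$ in $\overline\Omega \setminus U$ and $|U| \le |B_{2\ell}|$;
\item[$(R_2)$] $\|w - v\|_{W^{1,p}(\Omega)} \le C M^{1/p}$.
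\end{itemize}
\end{prop}

\begin{proof}
With $\nu$ given by Lemma~\ref{lemma2.1}, the measure
\[
\mu(E) = 3\nu(E \cap G) + \frac{\ell}{2M} \int_{E \cap G} |\nabla v|^p
\]
satisfies \eqref{3.1}, by $(H_2)$ and $(H_3)$. Apply Lemma~\ref{lemma3.1} to $\mu$ and $Z$, and let $U$ be the union of those resulting balls which meet $\overline\Omega$. Their diameters are at most $4\ell$, so $U \subset G$. Moreover, $|U| \le |B_{2\ell}|$ and $|v| = 1$ in $\overline\Omega \setminus U$.

Let $\overline B_r$ be one of the balls of $U$, with the origin placed at its center. For small $h > 0$, the annulus $T_h = B_{r+h} \setminus \overline B_r$ lies in $G$ and meets no ball of the covering. Hence $|v| = 1$ and $\det\nabla v = 0$ on $T_h$, and by continuity $|v| = 1$ on $\partial B_r$. Choose $\zeta \in C_0^\infty(B_{r+h})$ with $\zeta = 1$ on $\overline B_r$ and $|\nabla\zeta| \le 2/h$. By \eqref{2.3}, Lemma~\ref{lemma2.1} and \eqref{3.2},
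\[
|\deg{(v|_{\partial B_r})}| = \frac{1}{\omega_N} |\langle \Jac{v}, \zeta \rangle| \le \frac2h \, \nu(T_h) \le \frac23,
\]
so this degree is zero. From \eqref{3.2} we also have $\frac1h \int_{T_h} |\nabla v|^p \le 2M/\ell$. As $h \to 0$, this becomes
\begin{equation}\label{4.1}
\int_{\partial B_r} |\nabla v|^p \le \frac{2M}{\ell}.
\end{equation}

By Hopf's theorem, $v|_{\partial B_r}$ has a smooth extension $f : \overline B_r \to S^{N-1}$. For $0 < t < 1$, set
\[
w(x) =
\begin{cases}
f(x/t) & \text{if } |x| \le tr,\\
v(rx/|x|) & \text{if } tr \le |x| \le r.
\end{cases}
\]
This map is Lipschitz, takes values in $S^{N-1}$, and equals $v$ on $\partial B_r$. By scaling and integration in polar coordinates,
\[
\int_{B_r} |\nabla w|^p \le t^{N-p} \int_{B_r} |\nabla f|^p + \frac{r}{N-p} \int_{\partial B_r} |\nabla v|^p.
\]
Since $p < N$, by \eqref{4.1} we can fix $t$ so small that the right-hand side is at most $\frac{3M}{N-p} \cdot \frac{r}{\ell}$.

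Define $w$ in this way on each ball of $U$, and let $w = v$ elsewhere. Then $w$ is Lipschitz and sphere-valued on $\overline\Omega$, and $(R_1)$ holds. The total radius being at most $2\ell$, we have $\int_U |\nabla w|^p \le 6M/(N-p)$, while $\int_U |\nabla v|^p \le M$ by $(H_3)$. These bounds and Poincar\'e's inequality for $w - v$ on each ball give $(R_2)$.
\end{proof}

\section{Extending and smoothing $u$}\label{sec5}

We now bring a map $u \in W^{1,p}(\Omega;S^{N-1})$ into the setting of Proposition~\ref{prop4.1}. For $t > 0$, let $\Omega_t = \{x \in \RR^N\ ;\ \dist(x,\Omega) < t\}$ and
\[
m(t) = \sup{\bigg\{ \int_E |\nabla u|^p\ ;\ E \subset \Omega \text{ Borel},\ |E| \le t \bigg\}}.
\]
By absolute continuity of the integral, $m(t) \to 0$ as $t \to 0$.

\begin{lemma}\label{lemma5.1}
There are $\delta, C_0 > 0$, depending only on $p$ and $\Omega$, such that $u$ has an extension $\tilde u \in W^{1,p}(\Omega_{2\delta};S^{N-1})$ with
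\[
L(\tilde u;\Omega_{2\delta}) \le C_0 L(u) \quad \text{and} \quad \int_E |\nabla\tilde u|^p \le C_0\, m(C_0 t)
\]
for every Borel set $E \subset \Omega_{2\delta}$ with $|E| \le t$.
\end{lemma}

\begin{proof}
Let $n$ be the outer normal to $\partial\Omega$. Choose $\delta$ so that $(y,s) \mapsto y + s\,n(y)$ is a diffeomorphism from $\partial\Omega \times [-2\delta, 2\delta]$ onto its image. The reflection $\sigma(y + s\,n(y)) = y - s\,n(y)$ is a smooth involution which fixes $\partial\Omega$ and reverses orientation. It exchanges $V^+ = \Omega_{2\delta} \setminus \overline\Omega$ with a collar $V^- \subset \Omega$. Let $\tilde u = u$ in $\Omega$ and $\tilde u = u \circ \sigma$ in $V^+$. The traces on $\partial\Omega$ agree, so $\tilde u \in W^{1,p}(\Omega_{2\delta};S^{N-1})$. The second estimate follows by a change of variables in $E \cap V^+$.

Let $\zeta \in C_0^\infty(\Omega_{2\delta})$ with $|\nabla\zeta| \le 1$. In $V^+$ we have $d\zeta \wedge \tilde u^*\alpha = \sigma^*\big( d(\zeta \circ \sigma) \wedge u^*\alpha \big)$. Since $\sigma$ reverses orientation, \eqref{2.2} yields
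\begin{equation}\label{5.1}
\int_{\Omega_{2\delta}} D(\tilde u) \cdot \nabla\zeta = \int_\Omega D(u) \cdot \nabla\eta,
\end{equation}
where $\eta = \zeta - \zeta \circ \sigma$ in $V^-$ and $\eta = \zeta$ in $\Omega \setminus V^-$. The function $\eta$ is smooth on $\overline\Omega$, vanishes on $\partial\Omega$ and satisfies $|\nabla\eta| \le C$. In particular, $|\eta| \le C \dist(\cdot, \partial\Omega)$. Take $\chi_j \in C_0^\infty(\Omega;[0,1])$ with $|\nabla\chi_j| \le Cj$ and $\chi_j = 1$ where $\dist(\cdot, \partial\Omega) \ge 1/j$. Then $|\nabla(\chi_j\eta)| \le C$, so that
\[
\bigg| \int_\Omega D(u) \cdot \nabla(\chi_j\eta) \bigg| \le C L(u).
\]
By dominated convergence, the same bound holds for the integrals in \eqref{5.1}. This is the first estimate.
\end{proof}

From now on we take $G = \Omega_\delta$.

\begin{lemma}\label{lemma5.2}
There are maps $v_\eps \in C^\infty(\overline G;\RR^N)$ with $|v_\eps| \le 1$ such that, as $\eps \to 0$, $v_\eps \to \tilde u$ in $W^{1,p}(G)$ and the set $Z_\eps = \{x \in G\ ;\ |v_\eps(x)| < 1\}$ is covered by finitely many closed balls whose total radius tends to $0$.
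\end{lemma}

\begin{proof}
For $0 < \eps < \delta$, let $u_\eps = \rho_\eps * \tilde u$, where $\rho_\eps$ is a standard mollifier supported in $B_\eps$. Fix a smooth map $\Pi : \RR^N \to \overline B_1$ with $\Pi(y) = y/|y|$ for $|y| \ge 1/2$, and let $v_\eps = \Pi \circ u_\eps$. By the chain rule and dominated convergence, $v_\eps \to \Pi \circ \tilde u = \tilde u$ in $W^{1,p}(G)$.

If $x \in Z_\eps$, then $|u_\eps(x)| < 1/2$, whereas $|\tilde u| = 1$ a.e. By Poincar\'e's inequality,
\[
\frac{|B_\eps|}{2^{N-1}} \le \int_{B_\eps(x)} |\tilde u - u_\eps(x)|^{N-1} \le C \eps^{N-1} \int_{B_\eps(x)} |\nabla\tilde u|^{N-1}.
\]
Choose a maximal family of disjoint balls $B_\eps(x_1), \dots, B_\eps(x_{k_\eps})$ centered in $Z_\eps$, and call their union $E_\eps$. Summing the last inequality over these balls, we get
\[
k_\eps \eps \le C \int_{E_\eps} |\nabla\tilde u|^{N-1}.
\]
Thus $k_\eps\eps$ is bounded, and so $|E_\eps| = \omega_N k_\eps \eps^N \to 0$. The same inequality now shows that $k_\eps\eps \to 0$. By maximality, the balls $\overline B_{2\eps}(x_j)$ cover $Z_\eps$.
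\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec6}

Every Lipschitz map $w : \overline\Omega \to S^{N-1}$ satisfies
\begin{equation}\label{6.1}
d_p(w) = 0 \quad \text{and} \quad L(w) = 0.
\end{equation}
Indeed, the convolutions of a Lipschitz extension of $w$ to $\RR^N$ converge to $w$ uniformly on $\overline\Omega$ and in $W^{1,p}(\Omega)$, and then so do their radial projections onto $S^{N-1}$. The second identity follows from the continuity of $L$.

\medskip
\noindent
\textit{Case 1.} $28\, C_0 L(u) < \delta$.

\smallskip
Take any $\ell$ and $M$ with
\begin{equation}\label{6.2}
6\, C_0 L(u) < \ell < \delta/4 \quad \text{and} \quad M > C_0\, m\big(C_0 |B_{3\ell}|\big).
\end{equation}
For small $\eps$, the map $v_\eps$ satisfies $(H_1)$ by Lemma~\ref{lemma5.2}. It satisfies $(H_2)$ because $L(v_\eps;G) \to L(\tilde u;G) \le C_0 L(u)$, and $(H_3)$ by Lemma~\ref{lemma5.1} and the convergence $\nabla v_\eps \to \nabla\tilde u$ in $L^p(G)$. Let $w_\eps$ and $U_\eps$ be given by Proposition~\ref{prop4.1}. By \eqref{6.1} and $(R_2)$,
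\[
d_p(u) \le \|u - w_\eps\|_{W^{1,p}(\Omega)} \le \|u - v_\eps\|_{W^{1,p}(\Omega)} + C M^{1/p}.
\]
Letting $\eps \to 0$ and then taking the infimum over $M$, we obtain
\begin{equation}\label{6.3}
d_p(u)^p \le C\, m\big(C_0 |B_{3\ell}|\big).
\end{equation}

If $L(u) = 0$, we let $\ell \to 0$ and find $d_p(u) = 0$. The theorem then holds with $A = \emptyset$.

If $L(u) > 0$, we take $\ell = 7\, C_0 L(u)$. Choose a set $E$ which achieves at least half of the supremum defining $m(C_0 |B_{3\ell}|)$, and an open set $A$ with $E \subset A \subset \Omega$ and $|A| \le 2\, C_0 |B_{3\ell}|$. Then \eqref{6.3} gives \eqref{1.2}.

To get \eqref{1.3}, keep this $\ell$ and take $M = 2\, C_0 \|\nabla u\|_{L^p(\Omega)}^p$, which is allowed in \eqref{6.2}. Since $L(w_\eps) = 0$ and $w_\eps = v_\eps$ outside $U_\eps$, we deduce from \eqref{2.1}, H\"older's inequality, $(H_3)$ and $(R_1)$--$(R_2)$ that
\[
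L(v_\eps) \le C \int_{U_\eps \cap \Omega} \big( |\nabla v_\eps|^{N-1} + |\nabla w_\eps|^{N-1} \big) \le C |B_{2\ell}|^{1 - \frac{N-1}{p}} M^{\frac{N-1}{p}}.
\]
In the limit $\eps \to 0$,
\begin{equation}\label{6.4}
L(u) \le C \big( L(u)^N \big)^{1 - \frac{N-1}{p}} \|\nabla u\|_{L^p(\Omega)}^{N-1}.
\end{equation}
Collecting the powers of $L(u)$ and taking the $(N-1)$th root, we find $L(u)^{(N-p)/p} \le C \|\nabla u\|_{L^p(\Omega)}$, which is \eqref{1.3}.

\medskip
\noindent
\textit{Case 2.} $28\, C_0 L(u) \ge \delta$.

\smallskip
Now $|\Omega| \le C L(u)^N$, and we take $A = \Omega$. By Poincar\'e's inequality,
\[
\int_\Omega \int_\Omega |u(x) - u(y)|^p \, dx \, dy \le C \int_\Omega |\nabla u|^p.
\]
Hence one of the constant maps $\varphi \equiv u(y) \in S^{N-1}$ satisfies $\|u - \varphi\|_{W^{1,p}(\Omega)} \le C \|\nabla u\|_{L^p(\Omega)}$, which proves \eqref{1.2}. Finally, $L(u) \le C \int_\Omega |\nabla u|^{N-1}$, so H\"older's inequality and the bound on $|\Omega|$ give \eqref{6.4}, and \eqref{1.3} follows as before. \qed

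\section{Proof of Theorem~\ref{thmA}}\label{sec7}

The conditions $\Jac{u} = 0$ and $L(u) = 0$ are equivalent. If they hold, then $d_p(u) = 0$ by \eqref{1.2}. In the other direction, $L$ vanishes on $C^\infty(\overline\Omega;S^{N-1})$ and is continuous on $W^{1,p}(\Omega;S^{N-1})$, by Section~\ref{sec2}. It therefore vanishes at every $u$ with $d_p(u) = 0$. \qed

\end{document}
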